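# Mixing time of supercritical random graphs with given degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a uniformly chosen simple graph with a prescribed degree sequence, with $n$ vertices, $m$ edges and maximum degree $\Delta$. Let $m_*$ be $m$ minus the number of vertices of degree $2$, and suppose that $G$ has a giant component. Addario-Berry, Reed and Yap showed that lazy random walk on every component of $G$ mixes in time $O((m\log m_*/m_*)^2)$ if $\Delta=o(\sqrt m)$ or $m_*=o(m)$. For general degrees they obtained a bound of order essentially $n^2\log n$, and conjectured one of order $(\log m_*)^2\max\{\Delta^2/m,(m/m_*)^2\}$, up to a factor that diverges arbitrarily slowly.

We prove this conjecture in a stronger, additive form: the mixing time of every component is $O_{\mathbb P}(\Delta^2/m+(m\log m_*/m_*)^2)$. In particular, if $m_*$ has order $m$, then it is $O_{\mathbb P}(\Delta^2/m+\log^2 n)$, and hence $O_{\mathbb P}(n)$. Neither term in this bound can be improved.

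*Keywords:* random graphs, degree sequences, random walk, mixing time.

## 1. Introduction

The time a random walk takes to reach equilibrium is governed by the bottlenecks of the underlying graph, and one may ask how much the degrees alone say about it. To make this precise, fix a degree sequence and let $G$ be uniform over the simple graphs that realize it. We bound the mixing time on $G$ whenever it has a giant component, with no other assumption on the degrees.

The question of when a giant component exists goes back to Molloy and Reed [15], who answered it under regularity conditions. Joos, Perarnau, Rautenbach and Reed [9] settled it for arbitrary sequences. The main difficulty in that generality is that large degrees make the configuration model very unlikely to be simple, so estimates for that model do not transfer to $G$.

On the giant component of $\mathcal G(n,c/n)$, for fixed $c>1$, the mixing time has order $\log^2n$. This is due to Fountoulakis and Reed [8] and to Benjamini, Kozma and Wormald [4], and the latter authors raised the corresponding question for given degrees. Berestycki, Lubetzky, Peres and Sly [5] proved cutoff from a typical vertex for a class of well-behaved degree sequences. For arbitrary sequences, Addario-Berry and Crudele [1] bounded the diameter, and Addario-Berry, Reed and Yap [2] recently studied the mixing time.

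To describe the results of [2], let $d_1\ge\dots\ge d_n\ge1$ be the degrees and put
$$
m=\tfrac12\sum_v d_v,\qquad \Delta=d_1,\qquad m_*=m-\#\{v:d_v=2\}.
$$
Asymptotic statements refer to a sequence of realizable degree sequences with $n\to\infty$. We say that $G$ *has a giant component* if, for some fixed $c>0$, with high probability (w.h.p.) it has a component on at least $cn$ vertices.

In this situation, [2] shows that w.h.p. every component has mixing time $O((m\log m_*/m_*)^2)$, provided that either $m_*/m$ is small or the $\Delta$ largest degrees have a small sum compared with $m_*$. The second condition holds if $\Delta=o(\sqrt m)$. In the remaining case, their bound is the product of the diameter and the number of edges. It has order $m\log m$, which can be as large as $n^2\log n$. They conjectured [2, Conjecture 1] that for every $h\to\infty$, w.h.p. every component satisfies
$$
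t_{\rm mix}=O\Big(h\,(\log m_*)^2\max\Big\{\frac{\Delta^2}{m},\Big(\frac m{m_*}\Big)^2\Big\}\Big).\tag{1.1}
$$
Our main result implies (1.1), and shows that the term $\Delta^2/m$ needs no logarithmic factor.

**Theorem 1 (Arbitrary degrees).** *Suppose that $G$ has a giant component, and let $h\to\infty$ arbitrarily slowly. There is a constant $C$ such that w.h.p. the lazy random walk on every component of $G$ satisfies*
$$
t_{\rm mix}\le C\Big(h\,\frac{\Delta^2}{m}+\Big(\frac{m\log m_*}{m_*}\Big)^2\Big).
$$
*If $\Delta=o(m)$, the same holds with $h=1$.*

Suppose that $m_*$ has order $m$. Since $\Delta^2/m\le\Delta<n$, the mixing time is then $O_{\mathbb P}(n)$. It is $O(\log^2n)$ w.h.p. as long as $\Delta=O(\sqrt m\log m)$. Examples from [2] show that both terms are needed (see Section 5.2). We do not remove the factor $h$ when $\Delta$ has order $m$.

Theorem 1 is derived from a finer estimate, which measures how many vertices it takes to carry a fixed proportion of the degree sum. For $0<\delta\le1$ let
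$$
q(\delta)=\min\{j:d_1+\dots+d_j\ge\delta m\},\qquad\text{so that}\qquad q(\delta)\ge\delta m/\Delta .\tag{1.2}
$$

**Theorem 2 (Controlling the large degrees).** *For every $0<\varepsilon\le1$ there are $\delta_0,C>0$ with the following property. Suppose that*
$$
\sum_v d_v\min\{d_v-2,\,1/\varepsilon\}\ge\varepsilon m,\tag{1.3}
$$
*let $q=q(\delta_0)$, and let $h\to\infty$. Then w.h.p. every component of $G$ satisfies*
$$
t_{\rm mix}\le C\big(h\Delta/q+\log^2m\big).
$$
*If $q\to\infty$, the same holds with $h=1$.*

Condition (1.3) holds for some $\varepsilon$ whenever $G$ has a giant component and $m_*$ has order $m$. The proof of Theorem 2 uses no result of [2] or [9]. The complementary range, where $m_*/m$ is small, is the part of Theorem 1 that we quote from [2].

The proofs in [2, 8] use the conductance bound of [7]. That bound cannot give (1.1), since the conductance may be as small as $m/\Delta^2$ and the bound involves its inverse square. We estimate hitting times through voltages instead, treating two kinds of vertices separately.

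- Connected sets of low-degree vertices expand once their volume exceeds a multiple of $\log m$. This accounts for the term $\log^2m$.
- Sets containing high-degree vertices need not expand. However, such a vertex typically has at least $q$ neighbors outside *every* set of small volume. Conservation of current then bounds the total time spent at all these vertices by $\Delta/q$, with no sum over scales.

Combining isoperimetry with level sets of the voltage is an idea used in [3, 12], and the restriction to connected sets comes from [7]. Our switching arguments follow McKay [14] and [9]. Section 3.3 uses sprinkling as in Bollobás and Riordan [6], with a count of sparse cuts in the spirit of [10].

## 2. Preliminaries

### 2.1. Volumes and cuts

The vertex set is $V=\{1,\dots,n\}$. We write $N(v)$ for the set of neighbors of $v$, and $N[v]=N(v)\cup\{v\}$. For $S\subset V$, let $\operatorname{vol}(S)=\sum_{v\in S}d_v$, and let $\partial S$ be the set of edges with exactly one endpoint in $S$. A set of volume at least $\delta m$ has at least $q(\delta)$ vertices. We also set
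$$
\psi(x)=x\log(2\mathrm em/x).
$$
On $(0,2m]$ this function is increasing and $\psi(x)\ge x$. As $n\le2m$, there are at most $\mathrm e^{\psi(k)}$ sets of $k$ vertices.

### 2.2. Degree sequences with a giant component

List the degrees in increasing order, and find the first position at which the partial sum of $d(d-2)$ is positive (the last position, if there is none). Let $R$ be the sum of the degrees from that position on. The next two results are used only in Section 5.

**Theorem 2.1** ([9]; see [2, Theorem 1.6]). *The graph $G$ has a giant component if and only if $m_*\to\infty$ and, for some fixed $\rho>0$, eventually $R\ge\rho m_*$.*

**Theorem 2.2** (a case of [2, Theorem 1.9]). *For every sufficiently small $\rho>0$ there is $\kappa>0$ such that the following holds. If $m_*\to\infty$, $R\ge\rho m_*$ and $m_*<\kappa m$, then w.h.p. every component of $G$ has $t_{\rm mix}=O((m\log m_*/m_*)^2)$.*

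### 2.3. Mixing, hitting times and voltages

The lazy random walk on a connected graph $\mathcal C$ holds with probability $1/2$ and otherwise moves to a uniform neighbor. Its mixing time $t_{\rm mix}$ is the first time at which the total variation distance to stationarity is at most $1/4$ from every starting vertex. Using the threshold $1/\mathrm e$, as in [2], changes this by a bounded factor.

Let $\tau_B$ be the hitting time of $B$ by the simple (non-lazy) random walk. Call $B\subset\mathcal C$ a *target* if $\operatorname{vol}(B)\ge\operatorname{vol}(\mathcal C)/4$.

**Theorem 2.3** (Peres and Sousi [17, Theorem 1.1]; see also Oliveira [16]). *There is an absolute constant $C$ such that every connected graph with at least two vertices satisfies $t_{\rm mix}\le C\max_{v,B}\mathbb E_v\tau_B$, where $B$ ranges over targets.*

Fix a target $B$ and $v\notin B$. Let $d_xf(x)$ be the expected number of visits to $x$ before $\tau_B$ for the walk started at $v$. Then $f$ is the voltage of the unit current from $v$ to $B$ (see [13, Chapter 2]). That is, $f\ge0$, $f=0$ on $B$, and
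$$
\sum_{y\in N(x)}(f(x)-f(y))=\mathbf 1_{\{x=v\}}\qquad(x\notin B).\tag{2.1}
$$
Put $S_t=\{x\in\mathcal C:f(x)>t\}$ for $t\ge0$, and $\nabla f(xy)=|f(x)-f(y)|$. Then
$$
\mathbb E_v\tau_B=\sum_xd_xf(x)=\int_0^\infty\operatorname{vol}(S_t)\,dt.\tag{2.2}
$$

**Lemma 2.4.** *Every nonempty $S_t$ is connected, contains $v$, and satisfies $\sum_{e\in\partial S_t}\nabla f(e)=1$. Moreover, $\nabla f\le1$ on every edge, and so $f(x)\le\operatorname{dist}(x,B)$.*

*Proof.* Sum (2.1) over a component $S$ of the subgraph induced on $S_t$. The result is $\sum_{e\in\partial S}\nabla f(e)=\mathbf 1_{\{v\in S\}}$. The left side is positive, so $v\in S$, which gives the first statement. An edge $xy$ with $f(x)>f(y)$ belongs to $\partial S_{f(y)}$, which gives the second. ∎

### 2.4. The neighborhood of a vertex

The next lemma says that a vertex favors neighbors of high degree at least as strongly as in degree-biased sampling. It holds for every realizable sequence, including sequences with zeros. The proof redistributes the private neighbors of two vertices, a move familiar from sampling algorithms [18].

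**Lemma 2.5.** *Let $X=\{1,\dots,r\}$, let $d_u\ge r$, and let $y\in X\setminus\{u\}$. Then*
$$
\mathbb P\big(y\notin N(u)\ \big|\ N(u)\cap(X\setminus\{y\})\big)\le\frac{2m}{2m+(d_u-r+1)d_y}.
$$

*Proof.* Write $p(A)=\mathbb P(N(u)=A)$. Suppose that $y\notin A$ and $a\in A\setminus X$, so that $d_y\ge d_a$. Let $A'=(A\setminus\{a\})\cup\{y\}$. We claim that
$$
d_y\,p(A)\le d_a\,p(A').\tag{2.3}
$$
In $G-u$, fix the following data: all edges avoiding $y$ and $a$; whether $ya$ is an edge; the set of common neighbors of $y$ and $a$; and the set $T$ of other vertices adjacent to exactly one of them. Let $c$ be the number of common neighbors, plus one if $ya$ is an edge.

If these data are compatible with $N(u)=A$, then $c\le d_a-1$ and $|T|=d_y+d_a-1-2c$. It remains only to choose the neighbors of $y$ in $T$. There are $\binom{|T|}{d_y-c}$ choices when $N(u)=A$, and $\binom{|T|}{d_y-c-1}$ when $N(u)=A'$. The ratio of the second number to the first is $(d_y-c)/(d_a-c)\ge d_y/d_a$. Summing over the data proves (2.3).

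Now fix $A_0\subset X\setminus\{y\}$, and sum (2.3) over all $A$ with $A\cap X=A_0$ and all $a\in A\setminus X$. For each $A$ with $p(A)>0$ there are at least $d_u-r+1$ choices of $a$. The pair $(A',a)$ determines $A$, and $\sum_ad_a\le2m$. Hence
$$
(d_u-r+1)\,d_y\,\mathbb P(N(u)\cap X=A_0)\le2m\,\mathbb P(N(u)\cap X=A_0\cup\{y\}),
$$
which is the required bound. ∎

## 3. Isoperimetry of the random graph

In this section we assume (1.3) and $q=q(\delta_0)\to\infty$, and we take $m$ large. We first classify the vertices, then treat sets of small volume, and finally treat cuts with two large sides.

### 3.1. Light and heavy vertices

Let $K=(\log m)^{1/10}$, and let
$$
H=\{v:d_v\ge K\sqrt m\}
$$
be the set of *hubs*. Note that $|H|\le2\sqrt m/K$. Put $\delta_1=\varepsilon^4/200$ and $\alpha_1=\delta_1^2/576$. We distinguish two cases, which depend only on the degree sequence.

- There are *few hubs* if $\operatorname{vol}(H)<\alpha_1m/10$. In this case set $\delta=\delta_1$.
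- Otherwise there are *many hubs*. In this case set $\delta=\alpha_1/200$, so that $\operatorname{vol}(H)\ge20\delta m$.

In both cases let
$$
\sigma=\delta^2/144,\qquad\alpha=\sigma/4,\qquad r=q(\delta),\qquad X=\{1,\dots,r\}.
$$
We require $\delta_0\le\sigma/4$ for both values of $\delta$. The constants $C_1$ and $c_1$ below depend only on $\varepsilon$, and $\delta_0$ will be fixed after them. Since $q\ge2$,
$$
\Delta<\delta_0m,\qquad d_q\le\frac{\delta_0m}{q-1}\le\frac{2\delta_0m}{q}.\tag{3.1}
$$

Call $v$ *light* if $d_v<2r$, and *heavy* otherwise. Let $L$ be the set of light vertices. In every realization of the degrees,
$$
\operatorname{vol}(N[v])\le2\operatorname{vol}(X)\le2(\delta m+\Delta)\le4\delta m\qquad(v\in L).\tag{3.2}
$$
If there are few hubs, then $r\ge\delta\sqrt m/(2K)$, so all vertices of degree less than $2\log m$ are light. If there are many hubs, then $X\subset H$ and $2r\le2|H|\le K\sqrt m$, so all hubs are heavy.

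Call a heavy vertex $u$ *saturated* if $\operatorname{vol}(N(u)\cap X)\ge2\sigma m$, and *exceptional* otherwise. Let $Z$ and $W$ be the sets of saturated and exceptional vertices.

**Lemma 3.1.** *Every vertex $u$ satisfies $\mathbb P(u\in W)\le\mathrm e^{-q}$. In particular, $\operatorname{vol}(W)/m\to0$ in probability.*

*Proof.* Let $u$ be heavy, and let $X'$ consist of the vertices $y\ne u$ with $q\le y\le r$ and $d_y\ge\delta m/(4r)$. By (3.1),
$$
\operatorname{vol}(X')\ge\delta m-2\delta_0m-\delta m/4\ge\delta m/4.
$$
We have $d_u-r+1\ge r$. By Lemma 2.5, each $y\in X'$ is adjacent to $u$ with conditional probability at least $(\delta/4)/(2+\delta/4)\ge\delta/9$, given the status of the other members of $X'$.

Thus $\operatorname{vol}(N(u)\cap X)$ stochastically dominates $\sum_{y\in X'}d_yI_y$, where the $I_y$ are independent Bernoulli$(\delta/9)$ variables. This sum has mean at least $4\sigma m$, and its terms are at most $2\delta_0m/q$. Chernoff's inequality shows that it is less than $2\sigma m$ with probability at most $\exp(-\sigma q/(4\delta_0))\le\mathrm e^{-q}$. ∎

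### 3.2. Expansion of small sets

The goal of this subsection is to show that heavy vertices are the only obstruction to expansion, apart from the entropy of locating the components of a set.

**Proposition 3.2.** *There is $C_1=C_1(\varepsilon)\ge1$ such that w.h.p. the following holds. Let $S$ be a nonempty set such that $G[S]$ has $k$ components. Suppose that either*

*(a) $\operatorname{vol}(S)\le\delta m$, or*

*(b) $S\subset L$ and there are many hubs.*

*Then*
$$
\operatorname{vol}(S)\le C_1\big(|\partial S|+\operatorname{vol}(S\setminus L)+\psi(k)\big).\tag{3.3}
$$

We record a consequence. If $S$ lies within one component of $G$, then $k\le\max\{1,|\partial S|\}$. So if $S\subset L$ lies within one component and satisfies (a) or (b), then for $1/m\le\gamma\le1$,
$$
|\partial S|\le\gamma m\quad\Longrightarrow\quad\operatorname{vol}(S)\le2C_1\gamma\log(2\mathrm e/\gamma)\,m.\tag{3.4}
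$$

For the proof, give each vertex $v$ a set of $d_v$ labeled half-edges. Generate $G$ from a pairing of the half-edges that is uniform among those producing a simple graph.

**Lemma 3.3.** *Let $P$ be a set of $i$ pairs that is contained in the pairing with positive probability, and suppose that $2m-2i>8\delta m$. If $a,b$ are half-edges at light vertices, not covered by $P$, then*
$$
\mathbb P(a\text{ is paired with }b\mid P)\le\frac1{2m-2i-8\delta m}.
$$

*Proof.* Let $a,b$ belong to $u,w$. We may assume $u\neq w$. Take a simple pairing containing $P$ and $ab$. By (3.2), it has at least $2m-2i-8\delta m$ oriented pairs $(a',b')$ outside $P$ such that the vertex of $a'$ is not in $N[u]$ and the vertex of $b'$ is not in $N[w]$.

Replacing $ab,a'b'$ by $aa',bb'$ gives a simple pairing containing $P$. The new pairing determines the old one and $(a',b')$, since $a',b'$ are now the partners of $a,b$. The bound follows by counting. ∎

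*Proof of Proposition 3.2.* We encode $S$ by a set of $k$ roots and a word in the three letters *light*, *free* and *skip*. Such a pair defines the following exploration.

Initially the roots are *discovered* and their half-edges are *active*. For each successive letter, take the first active half-edge $a$ in a fixed order.

- On *skip*, deactivate $a$ without revealing its partner.
- On *light* or *free*, reveal the partner $b$ of $a$. If the vertex of $b$ is undiscovered, discover it and activate its half-edges. Then deactivate $a$ and $b$.

The exploration aborts if there is no active half-edge to take, if $b$ was skipped earlier, or if in a light step $a$ or $b$ belongs to a heavy vertex. In case (a), it also aborts as soon as the discovered volume exceeds $\delta m$. In case (b), we allow only words without free letters. The exploration *succeeds* if it reads the whole word without aborting and ends with no active half-edges.

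Let the word have $N_1$ light letters and $N_2$ other letters. We claim that
$$
\mathbb P(\text{success})\le\exp(N_2-6\delta N_1).\tag{3.5}
$$
Conditioning on the history of the exploration amounts to conditioning on the set $P$ of pairs revealed so far. Write $i=|P|$.

In case (a), put $\lambda=\varepsilon^3/4$ and $y_w=\min\{d_w-2,1/\varepsilon\}$. Using $\mathrm e^{-x}\le1-x+x^2$ for $x\ge-1$, together with (1.3), we get
$$
\sum_wd_w\mathrm e^{-\lambda(d_w-2)}\le\sum_wd_w\mathrm e^{-\lambda y_w}\le2m-\lambda\varepsilon m+\frac{2m\lambda^2}{\varepsilon^2}=2m\Big(1-\frac{\varepsilon^4}{16}\Big).
$$
Let $\Phi$ be the number of active half-edges. Let $M=\mathrm e^{-\lambda\Phi}$ until the exploration aborts, and $M=0$ afterwards.

A free or skip step lowers $\Phi$ by at most $2$, so it multiplies $M$ by at most $\mathrm e$. A light step that does not abort either discovers a light vertex $w$, changing $\Phi$ by $d_w-2$, or hits one of at most $\delta m$ active half-edges, changing $\Phi$ by $-2$. Since $2i\le\delta m$, Lemma 3.3 shows that a light step multiplies $M$, in conditional expectation, by at most
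$$
\frac{2m(1-\varepsilon^4/16)+\mathrm e^{2\lambda}\delta m}{2m-9\delta m}\le\frac{1-11.5\,\delta}{1-4.5\,\delta}\le\mathrm e^{-6\delta}.
$$
Initially $M\le1$, and on success $M=1$ at the end. This gives (3.5).

In case (b), no half-edge of a heavy vertex is covered by $P$, and there are at least $20\delta m$ such half-edges. By Lemma 3.3, a light step avoids aborting with conditional probability at most
$$
\frac{2m-2i-20\delta m}{2m-2i-8\delta m}\le1-6\delta.
$$
This gives (3.5) again.

Now let $z=(1-\mathrm e^{-3\delta})/3$. The sum of $\mathrm e^{-3\delta N_1}z^{N_2}$ over all words is $\sum_{\ell\ge0}(1-z)^\ell=1/z$. Whenever
$$
3\delta N_1\ge(1+\log(1/z))N_2+2\psi(k),\tag{3.6}
$$
the bound (3.5) is at most $\mathrm e^{-3\delta N_1}z^{N_2}\mathrm e^{-2\psi(k)}$. So the probability that some exploration satisfying (3.6) succeeds is at most $2z^{-1}\sum_{k=1}^{n}\mathrm e^{-\psi(k)}$. This is $o(1)$, because $\psi(k)\ge k\log\sqrt m$ for $k\le\sqrt m$, and $\psi(k)\ge k$ for all $k\le n$.

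Finally, given $S$, take one root in each component of $G[S]$ and build the word as the exploration proceeds. Use *skip* if the edge of $a$ is in $\partial S$, *light* if it joins two light vertices of $S$, and *free* otherwise. This exploration succeeds and discovers exactly $S$. Moreover,
$$
N_2\le|\partial S|+\operatorname{vol}(S\setminus L),\qquad\operatorname{vol}(S)\le2N_1+2N_2.
$$
W.h.p. (3.6) fails for every successful exploration, and (3.3) follows. ∎

### 3.3. Balanced cuts

A *balanced cut* is a subset $A$ of a component $\mathcal C$ such that both $A$ and $\mathcal C\setminus A$ have volume at least $\alpha m$. Such a cut may have very few edges. We show that in that case its edges have endpoints of large degree.

**Proposition 3.4.** *There is $c_1=c_1(\varepsilon)>0$ such that w.h.p. every balanced cut $A$ satisfies*
$$
|\partial A|\ge\frac m{\log m}\qquad\text{or}\qquad\sum_{xy\in\partial A}d_xd_y\ge c_1m^2.
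$$

The next two lemmas prove this in the two cases of Section 3.1.

**Lemma 3.5.** *Proposition 3.4 holds when there are many hubs.*

*Proof.* Every hub has degree at least $2|H|$. Applying Lemma 2.5 with $H$ in place of $X$, we see that distinct hubs $x,y$ are nonadjacent with probability at most $4m/(d_xd_y)\le4/K^2$. By Markov's inequality, w.h.p. the sum of $d_xd_y$ over nonadjacent pairs of distinct hubs is at most $m^2/K$.

Choose $0<\eta<\alpha/4$ so small that $6C_1\eta\log(2\mathrm e/(3\eta))<\alpha/2$, and put $c_1=\sigma\eta$. Assume the bound just obtained, the conclusion of Proposition 3.2, and $\operatorname{vol}(W)\le\eta m$. All three hold w.h.p.

Let $A\subset\mathcal C$ be a balanced cut with $|\partial A|<m/\log m$. Replacing $A$ by $\mathcal C\setminus A$ if necessary, we may assume that $\operatorname{vol}(H\setminus A)\ge\operatorname{vol}(H)/2\ge10\delta m$. If $\operatorname{vol}(A\cap H)\ge\sigma m$, then the edges between hubs already give
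$$
\sum_{xy\in\partial A}d_xd_y\ge10\delta\sigma m^2-m^2/K\ge c_1m^2.
$$

Suppose instead that $\operatorname{vol}(A\cap H)<\sigma m$. Since $X\subset H$, every $u\in A\cap Z$ has $\operatorname{vol}(N(u)\setminus A)\ge\sigma m$. Hence
$$
\sum_{xy\in\partial A}d_xd_y\ge\sigma m\operatorname{vol}(A\cap Z),
$$
and it suffices to show that $\operatorname{vol}(A\cap Z)\ge\eta m$. If this fails, then $\operatorname{vol}(A\setminus L)\le2\eta m$. The set $S=A\cap L$ then has $\operatorname{vol}(S)>\alpha m/2$ and $|\partial S|\le3\eta m$. This contradicts (3.4) in case (b), by the choice of $\eta$. ∎

**Lemma 3.6.** *When there are few hubs, w.h.p. every balanced cut $A$ has $|\partial A|\ge m/\log m$.*

*Proof.* In this case $\operatorname{vol}(H)<\alpha m/10$. Fix $0<\gamma<1/3$ with $6C_1\gamma\log(2\mathrm e/(3\gamma))\le\alpha/200$, and put $\nu=\gamma\alpha/5$. Color each edge of $G$ red with probability $\gamma$ and blue otherwise, independently. Let $G_0$ be the blue graph. Volumes are still measured by the original degrees.

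For disjoint vertex sets $U_1,U_2$, let $\mathcal E(U_1,U_2)$ be the event that there exist a vertex set $A$ and sets $F_1,F_2$ of red edges with these properties:

- $U_1\subset A$, $U_2\cap A=\varnothing$ and $|\partial A|<m/\log m$;
- the edges of $F_1$ lie inside $A$, and those of $F_2$ lie inside $V\setminus A$;
- $|F_i|\ge\nu m$, and each edge of $F_i$ has an endpoint in $U_i$ and no endpoint in $H$.

We first show that a sparse balanced cut makes one of a small family of these events likely. We then show that each of them is very unlikely.

Fix a graph $G$ that satisfies the conclusion of Proposition 3.2 and has a balanced cut $A\subset\mathcal C$ with $|\partial A|<m/\log m$. Choose this cut before coloring, and put $A_1=A$ and $A_2=\mathcal C\setminus A$. Call the components of $G_0-\partial A$ *pieces*, and call a piece *large* if its volume is at least $\log m$. Let $U_i$ be the union of the large pieces in $A_i$.

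Let $S$ be the union of the pieces in $\mathcal C$ of volume less than $2\log m$. All its vertices are light. With probability $1-o(1)$ there are at most $2\gamma m$ red edges, and then every union of pieces has at most $3\gamma m$ boundary edges in $G$. In that event $\operatorname{vol}(S)\le\alpha m/200$. Otherwise, adding the pieces of $S$ one at a time would give a set with volume in $(\alpha m/200,\delta m]$, contradicting (3.4) in case (a). Therefore $\mathbb E\operatorname{vol}(S)\le\alpha m/100$, where the expectation is over the coloring.

Call an edge $e$ inside $A_1$ or $A_2$ *stranded* if it is red and neither endpoint lies in a large piece. Consider the event that both endpoints of $e$ lie in components of $G_0-\partial A-e$ of volume less than $\log m$. This event is independent of the color of $e$, and it implies that both endpoints lie in $S$. Hence the expected number of stranded edges is at most $\gamma\,\mathbb E\operatorname{vol}(S)/2\le\gamma\alpha m/200$. With probability at least $9/10$, there are at most $\gamma\alpha m/20$ of them.

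Each $A_i$ spans at least $(\alpha m-|\partial A|)/2-\operatorname{vol}(H)\ge\alpha m/3$ edges that avoid $H$. With probability $1-o(1)$, at least $\gamma\alpha m/4$ of these are red. Discarding the stranded ones, we conclude that $\mathcal E(U_1,U_2)$ holds with probability at least $1/2$.

The pair $(U_1,U_2)$ is obtained from $G_0$ by deleting fewer than $m/\log m$ edges, and then assigning each of at most $2m/\log m$ large pieces to $U_1$, to $U_2$ or to neither. So it belongs to a family, determined by $G_0$, of size at most
$$
(9\mathrm e\log m)^{m/\log m}.\tag{3.7}
$$

Now let $G$ be random again. Condition on $G_0$, and fix a pair $(U_1,U_2)$ from this family. The red graph is uniform on the set $\Omega$ of simple graphs that have the residual degrees and share no edge with $G_0$. Put
$$
j=\lfloor\nu^2m/(20K^2)\rfloor,
$$
and note that $j\ge m/\log m$.

For each red graph in $\mathcal E(U_1,U_2)$, fix witnesses $A,F_1,F_2$, and designate for each edge of $F_i$ an endpoint in $U_i$. Perform $j$ successive switchings as follows. Choose unused edges $ua\in F_1$ and $xb\in F_2$, with designated endpoints $u$ and $x$, such that neither $ux$ nor $ab$ is currently an edge of either color. Replace the chosen edges by red edges $ux$ and $ab$. The red graph remains in $\Omega$.

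Throughout, at most $m/\log m+2j\le3j$ edges cross the cut $A$. A pair of edges can be blocked only by a crossing edge $yy'$ with $y,y'\notin H$, and such an edge blocks at most $d_yd_{y'}\le K^2m$ pairs. So the number of choices at each step is at least
$$
(\nu m-j)^2-3jK^2m\ge\nu^2m^2/2.
$$
A step is reversed by specifying the edge $ux$ between $U_1$ and $U_2$, in at most $3j$ ways, and the oriented edge $ab$, in at most $2m$ ways. Each final graph therefore arises from at most $(6jm)^j$ choices of an initial graph and a sequence of switchings. It follows that
$$
\mathbb P(\mathcal E(U_1,U_2)\mid G_0)\le\Big(\frac{12j}{\nu^2m}\Big)^j\le2^{-j}.
$$
Since $j$ has order $m/(\log m)^{1/5}$, the product of $2^{-j}$ and (3.7) tends to $0$. So the probability that $G$ satisfies the conclusion of Proposition 3.2 and has a sparse balanced cut also tends to $0$. ∎

## 4. Mixing on the components

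In this section we prove Theorem 2. We fix $\delta_0$, depending only on $\varepsilon$, so that $\delta_0\le c_1/4$ and $\delta_0\le\sigma/4$ for both values of $\delta$.

### 4.1. Controlling the exceptional vertices

Exceptional vertices are likely to appear only when $q$ is small, and then $\Delta$ is large. We can therefore control them through their distance to vertex $1$. The next lemma holds for every degree sequence.

Let $\operatorname{ecc}(w)$ be the largest distance from $w$ to a vertex of its component, and define
$$
D_w=\min\{\operatorname{dist}(w,1),\operatorname{ecc}(w)\},\qquad\Gamma_w=D_w+\frac2\Delta\sum_{x\in V}d_xD_x.
$$

**Lemma 4.1.** *If $B$ is a target in the component of $w$, then $\operatorname{dist}(w,B)\le\Gamma_w$. Moreover, $(\mathbb E\Gamma_w^2)^{1/2}\le25(m/\Delta)^2$.*

*Proof.* If the component of $w$ does not contain $1$, then $\operatorname{dist}(w,B)\le\operatorname{ecc}(w)=D_w$. If it does, then $D_x=\operatorname{dist}(x,1)$ on this component and $\operatorname{vol}(B)\ge\Delta/2$. Hence
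$$
\operatorname{dist}(w,B)\le D_w+\min_{x\in B}D_x\le\Gamma_w.
$$

For the moment bound, run breadth-first search from $w\neq1$ until vertex $1$ is found. At each step, reveal the remaining neighbors of the first vertex $u$ in the queue, and delete $u$. Given the history, the remaining graph is uniform with the reduced degrees. It has at most $m$ edges, and vertex $1$ still has the maximum degree $\Delta$. If $u$ has positive reduced degree, Lemma 2.5 with $r=1$ shows that $u$ is adjacent to $1$ with probability at least
$$
\frac{\Delta}{2m+\Delta}\ge p:=\frac\Delta{3m}.
$$
If $D_w>j$, then each of the layers $0,\dots,j-1$ supplies such a vertex $u$, namely one with a neighbor in the next layer, and no vertex of these layers is adjacent to $1$. Thus $\mathbb P(D_w>j)\le(1-p)^j$, and $\mathbb ED_w^2\le2/p^2\le25(m/\Delta)^2$. Minkowski's inequality now gives
$$
(\mathbb E\Gamma_w^2)^{1/2}\le5m/\Delta+20(m/\Delta)^2\le25(m/\Delta)^2.\qquad∎
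$$

By (1.2), we have $m/\Delta\le q/\delta_0$. Consequently,
$$
\sum_wd_w(\mathbb E\Gamma_w^2)^{1/2}\le50\,m(m/\Delta)^2\le50\,\delta_0^{-3}q^4\cdot\frac\Delta q.\tag{4.1}
$$
Suppose that $q\to\infty$. By Lemma 3.1 and the Cauchy–Schwarz inequality, the expectation of $\sum_{w\in W}d_w\Gamma_w$ is at most $\mathrm e^{-q/2}$ times the right side of (4.1). Markov's inequality then shows that w.h.p.
$$
\sum_{w\in W}d_w\Gamma_w\le\Delta/q.\tag{4.2}
$$

### 4.2. Proof of Theorem 2: the case $q\to\infty$

Assume (4.2) and the conclusions of Propositions 3.2 and 3.4. The rest of the argument is deterministic. Fix a component $\mathcal C$, a target $B\subset\mathcal C$ and a vertex $v\in\mathcal C\setminus B$. Let $f$ and $S_t$ be as in Section 2.3, and put
$$
V(t)=\operatorname{vol}(S_t),\qquad t_*=\min\{t\ge0:V(t)\le\sigma m\}.
$$
By Theorem 2.3 and (2.2), it suffices to prove that $\int_0^\infty V(t)\,dt=O(\Delta/q+\log^2m)$.

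We begin with the levels $t<t_*$, supposing that $t_*>0$. For these, $V(t)>\sigma m$ and $\operatorname{vol}(\mathcal C\setminus S_t)\ge\operatorname{vol}(B)\ge\sigma m/4$. So $S_t$ is a balanced cut. Give each edge the weight
$$
\omega(xy)=\frac{\log m}m+\frac{2d_xd_y}{c_1m^2}\mathbf 1_{\{x,y\ge q\}}.
$$
The edges meeting $\{1,\dots,q-1\}$ contribute at most $2\delta_0m^2\le c_1m^2/2$ to $\sum d_xd_y$. Proposition 3.4 therefore shows that every balanced cut has total weight at least $1$. Since $\sum_{x\ge q}d_x^2\le2md_q$, the bound (3.1) gives
$$
\sum_e\omega(e)^2\le\frac{2\log^2m}m+\frac{32d_q^2}{c_1^2m^2}\le\frac1m\Big(2\log^2m+\frac{32}{c_1^2}\cdot\frac\Delta q\Big).
$$

Let $g=\min\{f,t_*\}$. Then $\nabla g(e)$ is the measure of the set of $t\in[0,t_*)$ with $e\in\partial S_t$. By Lemma 2.4,
$$
\sum_e\nabla g(e)^2\le\sum_e\nabla g(e)\nabla f(e)=t_*.
$$
On the other hand,
$$
t_*\le\int_0^{t_*}\sum_{e\in\partial S_t}\omega(e)\,dt=\sum_e\omega(e)\nabla g(e)\le\Big(t_*\sum_e\omega(e)^2\Big)^{1/2}.
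$$
Thus $t_*\le\sum_e\omega(e)^2$, and
$$
\int_0^{t_*}V(t)\,dt\le2mt_*=O(\Delta/q+\log^2m).\tag{4.3}
$$

Next consider $t\ge t_*$ with $V(t)>0$. The set $S_t$ is connected and has volume at most $\sigma m\le\delta m$. By (3.3), at least one of the following holds:

1. $V(t)\le4C_1|\partial S_t|$;
2. $V(t)\le4C_1\operatorname{vol}(S_t\cap Z)$;
3. $V(t)\le4C_1\operatorname{vol}(S_t\cap W)$;
4. $V(t)\le4C_1\psi(1)$.

Let $I_1,\dots,I_4$ be the corresponding sets of levels. We bound the integral of $V$ over each.

*Levels in $I_1$.* Put $\theta=1+1/(8C_1)$ and let $t\in I_1$. By Lemma 2.4, at least half the edges of $\partial S_t$ have $\nabla f\le2/|\partial S_t|\le8C_1/V(t)$. Their outer endpoints have total volume at least $V(t)/(8C_1)$, and voltage greater than $t-8C_1/V(t)$. Therefore
$$
V(t')\ge\theta V(t)\qquad\text{for all }0\le t'\le t-8C_1/V(t).
$$
It follows that the levels $t\in I_1$ with $\theta^i\le V(t)<\theta^{i+1}$ lie in an interval of length $8C_1\theta^{-i}$. They contribute at most $8C_1\theta$ to the integral. As $1\le V(t)\le2m$, there are $O(\log m)$ values of $i$, and so $\int_{I_1}V=O(\log m)$.

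*Levels in $I_2$.* Let $u\in Z\cap S_{t_*}$. Since $V(t_*)\le\sigma m$, the neighbors of $u$ outside $S_{t_*}$ have volume at least $\sigma m\ge\delta_0m$. So there are at least $q$ of them. Each edge from $u$ to such a neighbor has $\nabla f\ge f(u)-t_*$. The total of $\nabla f$ over $\partial S_{t_*}$ is at most $1$, whence
$$
q\sum_{u\in Z\cap S_{t_*}}(f(u)-t_*)\le1.
$$
This bounds all the levels in $I_2$ at once:
$$
\int_{I_2}V\le4C_1\int_{t_*}^\infty\operatorname{vol}(S_t\cap Z)\,dt=4C_1\sum_{u\in Z\cap S_{t_*}}d_u(f(u)-t_*)\le4C_1\frac\Delta q.
$$

*Levels in $I_3$.* By Lemmas 2.4 and 4.1 and by (4.2),
$$
\int_{I_3}V\le4C_1\sum_{w\in W\cap\mathcal C}d_wf(w)\le4C_1\sum_{w\in W}d_w\Gamma_w\le4C_1\frac\Delta q.
$$

*Levels in $I_4$.* Put $\ell=4C_1\psi(1)=O(\log m)$. If $t\in I_4$, then $|S_t|\le\ell$, so a path with at most $\ell$ edges leads from $v$ out of $S_t$. Since $\nabla f\le1$, we get $f(v)-\ell\le t<f(v)$. Hence $\int_{I_4}V\le\ell^2$.

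Adding these four bounds to (4.3) gives $\mathbb E_v\tau_B=O(\Delta/q+\log^2m)$. The bound is uniform in $\mathcal C$, $B$ and $v$, and its constant depends only on $\varepsilon$. ∎

### 4.3. Proof of Theorem 2: the general case

Split the sequence of degree sequences according to whether $q>h^{1/5}$. Along the part where this holds, $q\to\infty$ and Section 4.2 applies.

Suppose then that $q\le h^{1/5}$. By (2.2) and Lemmas 2.4 and 4.1, every target $B$ in every component satisfies
$$
\max_v\mathbb E_v\tau_B\le\sum_{w\in V}d_w\Gamma_w.
$$
By (4.1) and Markov's inequality, the right side exceeds $h\Delta/q$ with probability at most $50\delta_0^{-3}h^{-1/5}=o(1)$. Theorem 2.3 completes the proof. ∎

## 5. Mixing for arbitrary degree sequences

In this section we deduce Theorem 1, and recall why its two terms are necessary.

### 5.1. Proof of Theorem 1

By Theorem 2.1, we have $m_*\to\infty$ and eventually $R\ge\rho m_*$, for some $\rho>0$ that we may take small. Let $\kappa\le1$ be as in Theorem 2.2. That theorem covers the degree sequences with $m_*<\kappa m$. So assume that $m_*\ge\kappa m$, and put $\rho'=\rho\kappa$. Then $R\ge\rho'm$.

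We verify (1.3) with $\varepsilon=1/M$, where $M=\lceil4/\rho'\rceil$. Let $D$ be the degree at the position used to define $R$.

If $D-2\ge M$, the degrees counted in $R$ contribute at least $M\rho'm\ge4m$ to the left side of (1.3). The remaining degrees contribute at least $-2m$, so (1.3) holds.

If $D-2<M$, then $R>D$ for large $m$, so this position is not the last one. The sum of $d(d-2)$ up to and including it is therefore positive. This forces $D\ge3$, and none of these terms is affected by the truncation in (1.3). The later terms contribute at least $R-D\ge\rho'm/2\ge\varepsilon m$. So (1.3) holds in this case too.

Theorem 2 now applies. By (1.2), we have $\Delta/q\le\Delta^2/(\delta_0m)$, and $q\to\infty$ if $\Delta=o(m)$. Finally, $\log m\le2\log m_*\le2(m/m_*)\log m_*$ for large $m$. Substituting these bounds into Theorem 2 proves Theorem 1. ∎

### 5.2. Sharpness

The following example is from [2]. Let $2\le D\le\ell$ with $D$ even. Take $D$ vertices of degree $\ell+D-1$ and $D\ell$ vertices of degree $1$. Each large vertex needs at least $\ell$ neighbors of degree $1$. So every realization is a clique on $D$ vertices with $\ell$ leaves attached to each. Here $m_*=m\ge D\ell$ and $\Delta\le2\ell$.

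Half of the clique, together with its leaves, has stationary measure $1/2$ and only $D^2/4$ boundary edges. The bottleneck bound [11, Chapter 7] gives
$$
t_{\rm mix}\ge\frac{2m}{D^2}\ge\frac{\Delta^2}{2m}.
$$
As $D$ and $\ell$ vary, $\Delta$ takes every order between $\sqrt m$ and $m$. Thus the term $\Delta^2/m$ cannot be improved anywhere in this range, and the condition $\Delta=O(\sqrt m\log m)$ for mixing in time $O(\log^2n)$ cannot be relaxed.

The term $\log^2n$ is attained already with bounded degrees, for instance when two thirds of the vertices have degree $3$ and the rest have degree $1$; see [2, Section 1].
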